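\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\REnd}{\opname{REnd}}
\newcommand{\per}{\opname{per}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\add}{\opname{add}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\Cone}{\opname{Cone}}
\newcommand{\grproj}{\opname{grproj}}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
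\newcommand{\ch}{{\mathcal H}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Derived discrete dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected dg algebra over an algebraically closed field, with cohomology finite-dimensional in each degree and zero in positive degrees. It is shown that $A$ is derived discrete if and only if it is derived equivalent to a Dynkin quiver or to a member of an explicit list of graded gentle one-cycle algebras. In the second case $A$ is necessarily formal. Finite-dimensional graded algebras are also treated with no restriction on the signs of the degrees.\\
{\bf Keywords}: derived discrete algebra, dg algebra, silting object, formality, gentle one-cycle algebra.\\
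{\bf 2020 MSC}: 16E35, 16E45, 16G60, 18G80.
\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional algebra over an algebraically closed field $k$ is derived discrete if only finitely many objects of its bounded derived category have cohomology of any prescribed dimensions. Vossieck \cite{V} determined these algebras, and Bobi\'nski--Geiss--Skowro\'nski \cite{BGS} found their normal forms under derived equivalence. Kalck--Yang \cite{KY} carried the normal forms over to graded algebras, regarded as dg algebras with zero differential, using the following two families. Let $p\geq 0$, $q\geq 1$ and $r\in\Z$.
\begin{itemize}
\item[--] $\Gamma(p,q,r)$ is the path algebra of the quiver formed by two paths, of lengths $p$ and $q$, with a common source and a common target. One arrow of the second path has degree $r$ and all other arrows have degree $0$. For $p=0$ the quiver is an oriented cycle.
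\item[--] $\Gamma'(q,r)$ is the quotient of $\Gamma(0,q,q-r)$ by all paths of length two.
\end{itemize}
They proved that each finite-dimensional graded gentle one-cycle algebra is derived equivalent to one of these, and computed the Auslander--Reiten quivers \cite[Theorems 1.1 and 1.2]{KY}. Surface models have since given the derived classification of homologically smooth graded gentle algebras \cite{LP,JSW}. The closest work to ours is that of Fushimi--Xing \cite{FX}, who proved the conjecture of \cite{KY} on the graded clock condition and extended Vossieck's theorem to locally finite non-positively graded algebras.

All these results assume that the differential is zero, but the notion of discreteness does not require this \cite{BPP,YY,FX}. A dg algebra $A$ is \emph{non-positive} if $H^iA=0$ for $i>0$, and \emph{locally finite} if each $H^iA$ is finite-dimensional. Let $\cd_{fd}(A)\subseteq\cd(A)$ consist of the dg modules $X$ with $\dim H^*X<\infty$. We call $A$ \emph{derived discrete} if it is locally finite and non-positive and, for each sequence $(n_i)_{i\in\Z}$, only finitely many isomorphism classes of objects $X\in\cd_{fd}(A)$ satisfy $\dim H^iX=n_i$ for all $i$.

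\begin{question*}
Which dg algebras are derived discrete?
\end{question*}

We give a complete answer. Following \cite{BPP}, a triangulated category is \emph{cone finite} if it is Hom-finite and the morphisms between any two given objects have only finitely many cones up to isomorphism. We call $A$ \emph{connected} if $\per(A)$ is non-zero and is not a product of two non-zero triangulated categories.

\begin{theorem}\label{t:main}
Let $A$ be a connected locally finite non-positive dg algebra. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is derived discrete;
\item[(ii)] $\per(A)$ is cone finite;
\item[(iii)] $A$ is derived equivalent to the path algebra of a Dynkin quiver, or to one of
\[
\Gamma(p,q,r)\ \ (p\geq1,\ r\neq0),\qquad \Gamma(0,q,r)\ \ (r<0),\qquad \Gamma'(q,r)\ \ (r>0).
\]
\end{itemize}
\end{theorem}

Thus the normal forms of \cite{KY} apply with no assumption of gentleness or formality, and \cite[Section 8]{KY} describes $\cd_{fd}(A)$ for every derived discrete $A$ outside Dynkin type. Equivalently, Theorem~\ref{t:main} classifies the cone finite algebraic triangulated categories with a silting object. It also leads to a description of the dg algebras themselves.

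\begin{theorem}\label{t:formal}
Let $A$ be a connected derived discrete dg algebra with $H^0A$ basic, which is not derived equivalent to a Dynkin quiver. Then $A$ is formal, and $H^*A$ is a (possibly infinite-dimensional) graded gentle one-cycle algebra not satisfying the graded clock condition.
\end{theorem}

Condition (ii) of Theorem~\ref{t:main} makes sense for arbitrary gradings. There it singles out exactly the algebras which were expected in \cite{KY} to be discrete.

\begin{theorem}\label{t:graded}
Let $A$ be a connected finite-dimensional $\Z$-graded algebra. Then $\per(A)$ is cone finite if and only if $A$ is derived equivalent to the path algebra of a Dynkin quiver, to $\Gamma(p,q,r)$ with $p\geq1$ and $r\neq0$, or to $\Gamma'(q,r)$ with $r\in\Z$.
\end{theorem}

We do not know whether Theorem~\ref{t:graded} holds for all dg algebras with finite-dimensional total cohomology. Local finiteness alone is not enough, as $k[t,t^{-1}]$ with $\deg t\neq 0$ shows.

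The method of \cite{FX} is to apply Vossieck's theorem to ordinary algebras built from the grading. It is not available in the presence of a differential, and discreteness does not pass from $A$ to $H^*A$ (Example~\ref{ex}). Our proof of Theorem~\ref{t:main} is an induction on the number of simple modules. It does not use Vossieck's theorem.

The paper is organized as follows. Section~\ref{s:cone} provides a test for cone finiteness. Section~\ref{s:local} treats dg algebras with one simple module. In Section~\ref{s:glue} we determine what can be glued to the derived category of a graded cycle. Theorem~\ref{t:main} is proved in Section~\ref{s:class}, and Theorems~\ref{t:formal} and~\ref{t:graded} in Section~\ref{s:gentle}.

\section{Cone finite categories}\label{s:cone}

The field $k$ is algebraically closed and $\Sigma$ denotes the suspension functor. We put $\Hom^*(X,Y)=\bigoplus_n\Hom(X,\Sigma^nY)$, and use the same letter for a morphism and its shifts. Our triangulated categories are thick subcategories of derived categories, so the Hom-finite ones are Krull--Schmidt. The symbol $\simeq$ denotes an equivalence induced by quasi-equivalences of dg enhancements. By \cite{Ke}, $\thick(X)\simeq\per(\REnd X)$, and $\per(A)\simeq\per(B)$ implies that $A$ and $B$ are derived equivalent.

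We write $\ct=\langle\ct_1,\ldots,\ct_m\rangle$ if the subcategories or objects $\ct_i$ generate $\ct$ and $\Hom^*(\ct_j,\ct_i)=0$ for $j>i$. An object $E$ is \emph{exceptional} if $\End^*(E)=k$.

\subsection{Non-positive dg algebras}\label{ss:nonpos}

Let $A$ be locally finite and non-positive. Then $\per(A)$ and $\cd_{fd}(A)$ are Hom-finite, and $\Hom^*(X,Y)$ is bounded above for $X,Y\in\per(A)$. The \emph{rank} of $A$ is the number of isomorphism classes of indecomposable summands of $A$ in $\per(A)$. Let $\cp_{\leq a}$ (respectively, $\cp_{\geq a}$) be the extension closure of the $\Sigma^i\add A$ with $i\leq a$ (respectively, $i\geq a$). Then
\begin{equation}\label{e:weight}
\begin{gathered}
\Hom(\cp_{\leq a},\cp_{\geq a+1})=0,\\
\cp_{\leq0}=\cp_{\leq-1}*\add A,\qquad \cp_{\geq0}=\add A*\cp_{\geq1}.
\end{gathered}
\end{equation}
We need silting reduction \cite{AI}, \cite[Section 3]{IY} in the following form. If $P$ is an indecomposable summand of $A$, then the image of $A$ in $\per(A)/\thick(P)$ is a generator without self-extensions of positive degree, and it has one isomorphism class of indecomposable summands fewer than $A$.

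The next lemma is essentially known; see \cite[Theorem 2.5]{BPP} and \cite{YY}.

\begin{lemma}\label{l:equiv}
$A$ is derived discrete if and only if $\cd_{fd}(A)$ is cone finite, if and only if $\per(A)$ is cone finite.
\end{lemma}

\begin{proof}
The cohomology of the cones of morphisms $X\to Y$ is bounded degreewise in terms of $X$ and $Y$. Conversely, the objects of $\cd_{fd}(A)$ with given cohomology dimensions are iterated extensions, of fixed length, of finitely many shifted simple modules. This gives the first equivalence.

For $X,Y\in\per(A)$ all cones of morphisms $X\to Y$ lie in one $\cp_{\leq m}$. The standard truncation $\sigma^{\geq-m}\colon\cp_{\leq m}\to\cd_{fd}(A)$ is fully faithful, since $\Hom(\cp_{\leq m},Z)=0$ whenever $H^{\geq-m}Z=0$. So $\per(A)$ is cone finite if $A$ is derived discrete.

Finally, let $M\in\cd_{fd}(A)$ have cohomology in degrees $[-m,0]$. Killing cohomology one degree at a time gives $X\in A^{d_0}*\Sigma A^{d_1}*\cdots*\Sigma^{m+1}A^{d_{m+1}}$ with $\sigma^{\geq-m}X\cong M$, where the $d_j$ are bounded in terms of the numbers $\dim H^iM$. If $\per(A)$ is cone finite, there are finitely many such $X$.
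\end{proof}

In particular, derived discreteness passes to $A^{op}$, and to $\REnd(X)$ for any $X\in\per(A)$ without self-extensions of positive degree.

\subsection{The algebras $\Gamma(p,q,r)$}\label{ss:gamma}

Let $\Gamma=\Gamma(p,q,r)$ with $r\neq0$. We recall some facts from \cite[Theorem 5.1 and Section 8]{KY}. Graded $\Gamma$-modules are the representations of a disjoint union of $|r|$ quivers of type $A_\infty^\infty$, which are linearly oriented if $p=0$. Each object of $\cd(\Gamma)$ is isomorphic to its cohomology, and we identify the two. For graded modules $X,Y$ there is an exact sequence
\begin{equation}\label{e:uct}
0\to\Ext^1_{gr}(X,\Sigma^{-1}Y)\to\Hom_{\cd(\Gamma)}(X,Y)\to\Hom_{gr}(X,Y)\to0.
\end{equation}
A morphism which is zero on cohomology is called a \emph{ghost}. As $\Gamma$ is hereditary, the composite of two ghosts is zero. We have $\cd_{fd}(\Gamma)\subseteq\per(\Gamma)$, and Koszul duality gives
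\begin{equation}\label{e:koszul}
\per(\Gamma'(q,r))\simeq\cd_{fd}(\Gamma(0,q,r)).
\end{equation}
For $q=1$ this reads $\per(k[\varepsilon]/\varepsilon^2)\simeq\cd_{fd}(k[x])$ with $\deg x=1-\deg\varepsilon$.

\begin{lemma}\label{l:list}
The categories $\per(\Gamma(p,q,r))$ with $r\neq0$ and $\per(\Gamma'(q,r))$ with $r\in\Z$ are cone finite.
\end{lemma}

\begin{proof}
Let $Z$ run over the cones of morphisms between two fixed objects of $\per(\Gamma)$. For a simple graded module $S$, the numbers $\dim\Hom(Z,S)$ are bounded, and for almost all $S$ they are all zero. By \eqref{e:uct} there are finitely many possibilities for the terms of a minimal projective presentation of $Z$. These presentations are defined over finitely many finite quivers of type $A$, so there are finitely many $Z$. The claim for $\Gamma'(q,r)$ with $r\neq0$ follows from \eqref{e:koszul}. Finally, $\per(\Gamma'(q,0))$ is the bounded derived category of a tube \cite[Section 8.4.1]{KY}, and a tube has finitely many objects of each length.
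\end{proof}

\subsection{Irredundant families}

Let $\ct$ be a cone finite triangulated category. The following lemma is a standard consequence of the axioms.

\begin{lemma}\label{l:orbits}
Let $X,Y\in\ct$ satisfy $\Hom(Y,\Sigma X)=0$.
\begin{itemize}
\item[(a)] $\Aut(X)\times\Aut(Y)$ has finitely many orbits on $\Hom(X,Y)$.
\item[(b)] If $X$ and $Y$ are indecomposable and $f\colon X\to Y$ is neither zero nor invertible, then $\Cone(f)$ is indecomposable.
\end{itemize}
\end{lemma}

\begin{proof}
For $f,f'\colon X\to Y$, the hypothesis implies that any morphism $\phi\colon\Cone(f)\to\Cone(f')$ extends to a morphism of triangles $(a,b,\phi)$.

(a) Every morphism is a direct sum of an isomorphism and a radical morphism, and $X$ and $Y$ have finitely many summands up to isomorphism. So it suffices to show that radical morphisms $f,f'$ with isomorphic cones lie in one orbit. Extend an isomorphism $\phi$ and its inverse to $(a,b,\phi)$ and $(a',b',\phi^{-1})$. Then $1-b'b$ factors through $f$, so it is radical. Hence $b$ is invertible, and so is $a$.

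(b) Take $f'=f$. Since $bf=fa$ and $f\neq0$, the maps $a$ and $b$ are both invertible or both nilpotent. So $\phi$ is invertible or nilpotent.
\end{proof}

Let $X_i$ and $Y_j$ be finitely many indecomposable objects with $\Hom(Y_j,\Sigma X_i)=0$ for all $i,j$. A finite family of morphisms $f_\alpha\colon X_{s(\alpha)}\to Y_{t(\alpha)}$ is \emph{irredundant} if no $f_\alpha$ is a (possibly empty) sum of morphisms $gf_\beta h$ with $\beta\neq\alpha$. Its \emph{shape} is the bipartite quiver with a vertex for each $i$, a vertex for each $j$, and arrows $\alpha\colon s(\alpha)\to t(\alpha)$.

\begin{proposition}\label{p:test}
The shape of an irredundant family in $\ct$ is a disjoint union of Dynkin quivers. In particular, its underlying graph has no double edge, no cycle and no vertex of valency at least four.
\end{proposition}

\begin{proof}
If identifying vertices of a quiver produces a disjoint union of Dynkin quivers, then the original quiver is one too. So we may assume that the $X_i$ are pairwise non-isomorphic, and likewise the $Y_j$. Put $X=\bigoplus X_i$ and $Y=\bigoplus Y_j$. Let $B$ be the subfunctor of $\Hom$ on $(\add X)^{op}\times\add Y$ generated by the $f_\alpha$, and let $\bar B=B/(\rad\cdot B+B\cdot\rad)$. By Nakayama's lemma the $f_\alpha$ form a basis of $\bar B(X,Y)$.

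For $X'=\bigoplus X_i^{d_i}$ and $Y'=\bigoplus Y_j^{d_j}$, the orbits of $\Aut(X')\times\Aut(Y')$ on $\bar B(X',Y')$ are therefore the isomorphism classes of representations of the shape with dimension vector $d$. By Lemma~\ref{l:orbits}(a) there are finitely many for each $d$. Now apply Gabriel's theorem.
\end{proof}

\begin{corollary}\label{c:noeth}
Let $A$ be derived discrete and let $P,P'$ be indecomposable summands of $A$. Every graded sub-bimodule of $\Hom^*(P,P')$ is finitely generated over $\End^*(P)$, and also over $\End^*(P')$.
\end{corollary}

\begin{proof}
Choose a minimal set of homogeneous generators for it as a bimodule over $\End(P')$ and $\End^*(P)$. These are morphisms $\Sigma^mP\to P'$ with $m\geq0$, and by \eqref{e:weight} any finite subset is irredundant. So there are at most three. Since $\End(P')$ is finite-dimensional, the first claim follows. The second is dual.
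\end{proof}

\begin{corollary}\label{c:pair}
Let $X,E\in\ct$ be exceptional with $\Hom^*(E,X)=0$. Then $\dim\Hom^*(X,E)\leq2$. If equality holds, then $\langle X,E\rangle\simeq\per(\Gamma(1,1,r))$ with $r\neq0$.
\end{corollary}

\begin{proof}
Take all shifts $\Sigma^iX\to\Sigma^jE$ of a homogeneous basis of $\Hom^*(X,E)$. Each finite subfamily is irredundant. If the dimension is at least $3$, every vertex of the resulting infinite quiver has valency at least $3$, contradicting Proposition~\ref{p:test}. If it is $2$, then $\REnd(X\oplus E)$ is quasi-isomorphic to a graded Kronecker algebra. Its arrows have different degrees because double edges are excluded.
\end{proof}

\section{Dg algebras of rank one}\label{s:local}

This section is devoted to the following special case of Theorem~\ref{t:main}.

\begin{theorem}\label{t:local}
A derived discrete dg algebra $A$ with $H^0A$ local is quasi-isomorphic to $k$, to $k[x]$ with $\deg x<0$, or to $k[\varepsilon]/\varepsilon^2$ with $\deg\varepsilon\leq0$.
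\end{theorem}

Write $P$ for the dg module $A$, and put $R_m=\Hom(\Sigma^mP,P)$ and $R=\bigoplus_{m\geq0}R_m=H^*A$. Let $\fm$ be the radical of $R_0$ and $J=\fm\oplus R_{>0}$. By Corollary~\ref{c:noeth}, graded ideals of $R$ are finitely generated on both sides. So $R$ has a largest nilpotent graded ideal $N$. Put $\bar R=R/N$.

For all families in this section, the condition $\Hom(Y_j,\Sigma X_i)=0$ follows from \eqref{e:weight}, and the cones involved are indecomposable by Lemma~\ref{l:orbits}(b).

\begin{lemma}\label{l:reduced}
Either $\bar R=k$, or $\bar R=k[u]$ for some $u\in R_g$ with $g>0$.
\end{lemma}

\begin{proof}
Two elements of $R_m$ never form an irredundant family. Hence the $R_0$-sub-bimodules of $R_m$ are totally ordered, and $\fm R_m\subseteq R_m\fm$ or $R_m\fm\subseteq\fm R_m$. By the choice of $N$, a homogeneous $y\in\bar R$ with $y\bar Ry=0$ is zero. If $\fm$ had non-zero image in $\bar R$, the elements $y$ of the last non-zero power of this image would satisfy $y\bar R_my=0$ for all $m$. So $\bar R_0=k$, and $\dim\bar R_m\leq1$ for all $m$.

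If $y,v\in\bar R$ are homogeneous and $y^2=0$, then $yv$ and $vy$ are linearly dependent, so $yvy=0$. Thus $\bar R$ has no non-zero homogeneous nilpotent element. If $v\in\bar R_s$ and $w\in\bar R_t$ are non-zero with $s,t>0$, then $v^t$ and $w^s$ are proportional, so $v^tw^s\neq0$ and $vw\neq0$. Hence $\{m\mid\bar R_m\neq0\}$ is a monoid. Assume that it is non-zero, and let $g$ be its greatest common divisor. It remains to show that $\bar R_g\neq0$.

For a large multiple $d$ of $g$ we can choose a morphism outside $N$ from each of $\Sigma^dP,\Sigma^{d+g}P$ to each of $P,\Sigma^{-g}P$. If $R_g\subseteq N$, these four morphisms are irredundant. Their shape is a cycle, which is impossible.
\end{proof}

\begin{lemma}\label{l:poly}
If $\bar R=k[u]$, then $N=0$.
\end{lemma}

\begin{proof}
Otherwise let $I$ be the last non-zero power of $N$. Then $NI=0=IN$, so $I$ is a $k[u]$-bimodule, finitely generated on each side.

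\emph{Case 1: $I$ has $u$-torsion on one side.} This torsion is a finite-dimensional sub-bimodule, so there is $0\neq y\in I\cap R_b$ with $uy=0=yu$. Form the triangle
\[
\Sigma^bP\xrightarrow{y}P\xrightarrow{\iota}C\xrightarrow{\pi}\Sigma^{b+1}P,
\]
and let $v\in R_d$ be a power of $u$ with $d>b$. Since $vy=0=yv$, there are $v'\colon\Sigma^dC\to P$ and $v''\colon\Sigma^{d+b+1}P\to C$ with $v'\iota=v=\pi v''$. Consider the morphisms $f_1=\iota v'$ and $f_2=v''\pi$ from $\Sigma^dC$ to $C$. As $v\notin yR$ and $v\notin Ry$, we have
\[
\pi f_1=0,\qquad \pi f_2\neq0,\qquad f_1\iota\neq0,\qquad f_2\iota=0.
\]
Endomorphisms of $C$ extend to the triangle, so each of the conditions $\pi f=0$ and $f\iota=0$ defines an $\End(C)$-sub-bimodule of $\Hom(\Sigma^dC,C)$. Hence $f_1,f_2$ are irredundant, a contradiction.

\emph{Case 2: $I$ is torsion-free on both sides.} Take $0\neq y\in I\cap R_b$. For $1\leq i\leq4$ form the triangle
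\[
\Sigma^{b+ig}P\xrightarrow{yu^{2i}}\Sigma^{-ig}P\xrightarrow{\iota_i}Y_i\xrightarrow{\pi_i}\Sigma^{b+ig+1}P.
\]
Since $I^2=0$, there is $f_i\colon\Sigma^{2b+4g+1}P\to Y_i$ with $\pi_if_i=u^{4-i}y\neq0$. We claim that $\pi_i\phi f_j=0$ for all $\phi\colon Y_j\to Y_i$ with $j\neq i$.

If $j<i$, then $\pi_i\phi=0$ by \eqref{e:weight}. If $j>i$, then $\phi\iota_j=0$ by \eqref{e:weight}, so $\phi=\psi\pi_j$ for some $\psi$. The element $v=\pi_i\psi\in R_{(j-i)g}$ satisfies $yu^{2i}v=0$. Torsion-freeness gives $v\in N$, and so $\pi_i\phi f_j=vu^{4-j}y\in NI=0$.

Thus $f_1,\ldots,f_4$ are irredundant with a common source, a contradiction.
\end{proof}

\begin{lemma}\label{l:dual}
If $\bar R=k$, then $\dim R\leq2$.
\end{lemma}

\begin{proof}
Here $J=N$ is nilpotent and its powers are finitely generated, so $R$ is finite-dimensional. Assume that $\dim R\geq3$.

\emph{Step 1.} We construct triangles $L_i\xrightarrow{t_i}P\xrightarrow{\iota_i}X_i\to\Sigma L_i$ for $i=1,2$, with $L_i\in\cp_{\geq0}$, $t_i$ radical and $X_i$ indecomposable, such that
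\begin{equation}\label{e:anti}
\phi\iota_i\in\iota_{j}\fm\quad\text{for all }\phi\colon X_i\to X_{j}\text{ with }i\neq j.
\end{equation}
By \eqref{e:weight} we can always write $\phi\iota_i=\iota_{j}c$ with $c\in R_0$, and then $ct_i$ factors through $t_{j}$.

If $\dim J/J^2\geq2$, let $t_1,t_2\in J$ be homogeneous and linearly independent modulo $J^2$. Then $ct_i\in t_jR$ forces $c\in\fm$.

Otherwise $R=k[x]/x^n$ with $n\geq3$ and $x\in R_a$. Let $t_1=x$ and $L_2=\Sigma^{(n-1)a}X_1$, and choose $t_2\colon L_2\to P$ with $t_2\iota_1=x^{n-1}$. If $cx=t_2w$, then $w\colon\Sigma^aP\to L_2$ factors through $\iota_1$ by \eqref{e:weight}. So $cx\in x^{n-1}R$ and $c\in\fm$. If $ct_2=xw$, then $w_0=w\iota_1\in R$ satisfies $w_0x=0$. So $cx^{n-1}=xw_0=0$, and again $c\in\fm$.

\emph{Step 2.} Step 1 for $A^{op}$ gives triangles $Y_j\xrightarrow{\pi_j}P\xrightarrow{s_j}K_j\to\Sigma Y_j$ for $j=1,2$, with $K_j\in\cp_{\leq0}$, $s_j$ radical and $Y_j$ indecomposable, which satisfy the dual of \eqref{e:anti}. Let $d$ be maximal with $R_d\neq0$, so that
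\begin{equation}\label{e:far}
\Hom(\cp_{\geq m+d+1},\cp_{\leq m})=0\quad\text{for all }m.
\end{equation}
Choose $0\neq z\in R_d$ with $\fm z=0=z\fm$.

Since $K_j\in\cp_{\leq-1}*\add P$ and $\fm z=0$, the morphism $s_jz$ factors through $\cp_{\leq-1}$, and so vanishes by \eqref{e:far}. Write $z=\pi_jz_j$. By \eqref{e:far}, composition with $\pi_j$ is injective on $\Hom(\Sigma^dP,Y_j)$, whence $z_j\fm=0$. Since $L_i\in\add P*\cp_{\geq1}$, the morphism $z_jt_i\colon\Sigma^dL_i\to Y_j$ then factors through $\cp_{\geq d+1}$, and vanishes too. We obtain four morphisms
\[
f_{ji}\colon\Sigma^dX_i\to Y_j\quad\text{with}\quad\pi_jf_{ji}\iota_i=z.
\]
If $(j',i')\neq(j,i)$, then \eqref{e:anti} and its dual show that every composite $\pi_j\psi f_{j'i'}\phi\iota_i$ lies in $\fm zR_0+R_0z\fm=0$. So the $f_{ji}$ are irredundant. Their shape is a cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
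By the three lemmas, $H^*A$ is one of the listed algebras. For $k[x]$, a cocycle representing $x$ gives a quasi-isomorphism $k[x]\to A$. For $k[\varepsilon]/\varepsilon^2$, take a strictly unital minimal $A_\infty$-model. For $s\geq3$ the degree of $m_s(\varepsilon,\ldots,\varepsilon)$ is less than $\deg\varepsilon$, so $m_s=0$.
\end{proof}

\section{Gluing to a graded cycle}\label{s:glue}

\subsection{Oriented cycles}

Let $\Gamma$ be a finite product of algebras $\Gamma(0,q,r)$ with $r\neq0$. Let $\ct$ be cone finite and let $\cx\simeq\cd_{fd}(\Gamma)$ be a thick subcategory. The derived category of the dg category $\cx$ is the localizing subcategory of $\cd(\Gamma)$ generated by $\cd_{fd}(\Gamma)$. So restricting $\RHom(?,E)$ to $\cx$ defines a triangle functor $M\colon\ct\to\cd(\Gamma)$ with
\[
\Hom_\ct(X,E)=\Hom_{\cd(\Gamma)}(X,M(E))\quad\text{for }X\in\cx,
\]
and the graded module $M(E)$ is the union of its finite-dimensional submodules. If $M(E)$ is finite-dimensional, we regard it as an object of $\cx$. It then has a morphism $M(E)\to E$ whose cone $E'$ satisfies $\Hom^*(\cx,E')=0$.

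\begin{proposition}\label{p:glue}
Let $E\in\ct$ be indecomposable, with $\End^*(E)$ finite-dimensional and $\Hom^*(E,\cx)=0$. Then $M(E)$ is finite-dimensional and concentrated in one degree. If $E$ is exceptional, then $M(E)$ is zero or simple.
\end{proposition}

\begin{proof}
On any of the linear quivers attached to a factor $\Gamma(0,q,r)$, we number the vertices by $\Z$ from a convenient origin. Let $G_a$ be the graded projective module at $a$. Then $[a,b]=G_a/G_{b+1}$ is uniserial with top at $a$ and socle at $b$, and $[a+q,b+q]=\Sigma^{-r}[a,b]$. If $a<c\leq d<b$, all morphisms between $[a,b]$ and $[c,d]$, in either direction, are ghosts. Put $M=M(E)$.

\emph{Step 1: $M$ is finite-dimensional.} Four non-ghost morphisms $X_i\to M$ from indecomposable objects of $\cx$, such that all morphisms between different $X_i$ are ghosts, would give an irredundant family with common target $E$. So at most three isomorphism classes of simple modules occur in the socle of $M$. Each has finite multiplicity, as $\ct$ is Hom-finite. Moreover, $M$ has no submodule $[-3,0]$, since we could then take $X_i=[-i,i]$ for $0\leq i\leq3$. Hence $M$ is annihilated by the paths of length three and has finite-dimensional socle, so it is finite-dimensional.

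\emph{Step 2: a reduction.} Let $M_0\subseteq M$ be the submodule annihilated by $\rad\End(E)$. It meets each non-zero homogeneous component of $M$, so it suffices to prove that $\dim M_0\leq1$. Suppose that $M_0$ has a two-dimensional graded submodule $L$.

Call $X=[a,b]$ \emph{long} if $b-a$ is sufficiently large in terms of $M$. Since $r\neq0$, the generators of $G_a$ and $G_{b+1}$ then lie in distant degrees. For each $n$, the triangle $G_{b+1}\to G_a\to X\to\Sigma G_{b+1}$ therefore identifies $\Hom(X,\Sigma^nM)$ with one of
\[
\Hom(G_a,\Sigma^nM),\qquad\Hom(G_{b+1},\Sigma^{n-1}M),
\]
the other being zero. These are homogeneous subspaces of $M$. The identification is compatible with the action of $\End(E)$ and with the inclusion of $L$. Hence $\Hom(X,\Sigma^nL)$ embeds in $\Hom(X,\Sigma^nE)$, and its image is annihilated by $\rad\End(E)$.

There are no non-zero morphisms between distant shifts of $E$. So we get a contradiction to Proposition~\ref{p:test} from any family of morphisms from long modules to mutually distant shifts of $L$ with two properties: its shape is a cycle, and at each target neither of the two morphisms factors through the other. We now construct such a family.

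\emph{Step 3: $L=S\oplus S'$ is semisimple.} Write $S=[0,0]$. For large $l$, the module $X=[0,lq-1]$ has non-zero morphisms to $S$ and to $\Sigma^nS$, where $n=1-lr$. In the same way we find a long module $X'$ with non-zero morphisms to $S'$ and $\Sigma^{n'}S'$, where $|n'|$ is much larger than $|n|$. Shifting gives eight morphisms
\[
\text{from}\quad X,\ \Sigma^nX',\ \Sigma^{n'}X,\ X'\quad\text{to}\quad L,\ \Sigma^nL,\ \Sigma^{n+n'}L,\ \Sigma^{n'}L,
\]
whose shape is a cycle. At each target the two morphisms land in complementary summands, as required.

\emph{Step 4: $L=[0,1]$.} Take $l$ large and $n=1-lr$, so that $\Sigma^{n-1}L=[lq,lq+1]$. By Step 2, each of $X=[0,lq]$ and $X'=[1,lq-1]$ has a non-ghost morphism to $L$ and a non-zero ghost to $\Sigma^nL$. All morphisms between $X$ and $X'$ are ghosts, and two ghosts compose to zero. So these four morphisms form the required family.
\end{proof}

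\begin{corollary}\label{c:orth}
Let $\cy\simeq\cd_{fd}(k[y])$, with $\deg y=s\neq0$, be a thick subcategory of $\ct$. If $\Hom^*(\cy,\cx)=0$, then $\Hom^*(\cx,\cy)=0$.
\end{corollary}

\begin{proof}
Let $E_i=k[y]/y^i\in\cy$. There is a triangle
\[
\Sigma^{-s}E_1\to E_2\to E_1\xrightarrow{\varepsilon}\Sigma^{1-s}E_1
\]
with $\varepsilon^2=0$. Suppose that $M(E_1)\neq0$. By Proposition~\ref{p:glue} it is concentrated in one degree $n$. The map induced on it by $\varepsilon$ has square zero, so it has non-zero kernel and cokernel. Then $M(E_2)$ is non-zero in degrees $n$ and $n+s$, contradicting Proposition~\ref{p:glue}. Thus $M(E_1)=0$, and the claim follows since $E_1$ generates $\cy$.
\end{proof}

\subsection{Cyclic subcategories}

Let $A$ be derived discrete. We call a thick subcategory $\cc\subseteq\per(A)$ \emph{cyclic} if $\cc\simeq\cc_1\times\cdots\times\cc_t$, where $t\geq0$ and each factor is one of
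\begin{gather*}
\per(\Gamma(p,q,r))\ \ (p\geq1,\ r\neq0),\\
\per(\Gamma(0,q,r))\ \ (r<0),\qquad\cd_{fd}(\Gamma(0,q,r))\ \ (r>0).
\end{gather*}
An arrow $\alpha$ of one of these quivers is a morphism between shifts of indecomposable projective modules. Its cone $C_\alpha$ belongs to $\cc$. Let $\cx$ be the thick subcategory generated by all the $C_\alpha$.

\begin{lemma}\label{l:regular}
\begin{itemize}
\item[(a)] We have $\cx\simeq\cd_{fd}(\Gamma_0)$ for a finite product $\Gamma_0$ of algebras $\Gamma(0,q,r)$ with $r\neq0$. The simple graded $\Gamma_0$-modules correspond to the shifts of the $C_\alpha$.
\item[(b)] If $Y\in\per(A)$ and $\Hom^*(\cx,Y)=0$, then $\Hom^*(\cc,Y)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that there is one factor, with algebra $\Gamma=\Gamma(p,q,r)$.

(a) For $p=0$ the $C_\alpha$ are the simple modules. Let $p\geq1$. Inverting the arrows of one of the two paths gives an algebra graded Morita equivalent to $\Gamma(0,q,r)$ or to $\Gamma(0,p,-r)$. Its graded modules are the graded $\Gamma$-modules on which these arrows act bijectively. They form a full subcategory closed under extensions, so by \eqref{e:uct} restriction is fully faithful on derived categories. The simple modules restrict to the shifts of the $C_\alpha$ with $\alpha$ on the other path. Finally, $\Hom^*(C_\beta,X)=0$ exactly when $\beta$ acts bijectively on $X$. So the two subcategories of $\cx$ obtained in this way are mutually orthogonal.

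(b) If $\cc=\cd_{fd}(\Gamma(0,q,r))$, then $\cx=\cc$. Otherwise $\cc=\per(\Gamma)$, and all arrows act bijectively on the graded module $\Hom^*(\Gamma,Y)$. This module is then $r$-periodic and bounded above, so it is zero.
\end{proof}

The next proof uses the derived invariance of one-point extensions, as in \cite{BL}.

\begin{proposition}\label{p:extend}
Let $\cc\subseteq\per(A)$ be cyclic, and let $E\in\per(A)$ be exceptional with $\Hom^*(E,\cc)=0$ and $\Hom^*(\cc,E)\neq0$. Then $\langle\cc,E\rangle$ is cyclic.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:glue} and Lemma~\ref{l:regular}, after shifting $E$ there is a morphism $C_\alpha\to E$ whose cone $E'$ satisfies $\Hom^*(\cc,E')=0$. Let $G$ generate $\cc$. Then $\REnd(E\oplus G)$ is quasi-isomorphic to
\[
\begin{pmatrix}k&\RHom(G,C_\alpha)\\0&\REnd(G)\end{pmatrix}.
\]
So $\langle\cc,E\rangle$ depends only on $\cc$ and $\alpha$, and it suffices to identify one category of this form. We may discard the factors of $\cc$ which do not contain $C_\alpha$.

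Let $\Gamma=\Gamma(p,q,r)$ be the remaining algebra. Subdivide $\alpha$ as $P\xrightarrow{\beta}P_*\xrightarrow{\gamma}P'$, with a new vertex $*$ and $\deg\gamma=0$. The resulting path algebra $\tilde\Gamma$ is $\Gamma(p+1,q,r)$ or $\Gamma(p,q+1,r)$, and it is the latter if $p=0$. The projective modules at the old vertices generate a copy of $\per(\Gamma)$ in $\per(\tilde\Gamma)$. There is a triangle
\[
C_\beta\to C_\alpha\to C_\gamma\to\Sigma C_\beta.
\]
Here $C_\beta$ is the simple module at $*$, so $\Hom^*(\per(\Gamma),C_\beta)=0$. Every morphism from $P_*$ to a shift of an old projective factors uniquely through $\gamma$, so $\Hom^*(C_\gamma,\per(\Gamma))=0$. It follows that
\[
\End^*(C_\gamma)\cong\Hom^*(C_\gamma,\Sigma C_\beta)\cong\Hom^*(P_*,C_\beta)=k.
\]
Thus $\langle\cc,E\rangle\simeq\langle\cc,C_\gamma\rangle$. This is $\per(\tilde\Gamma)$ if $\cc=\per(\Gamma)$, and $\cd_{fd}(\tilde\Gamma)$ if $\cc=\cd_{fd}(\Gamma(0,q,r))$.
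\end{proof}

\section{The classification}\label{s:class}

\subsection{Existence of exceptional objects}

Let $A$ be derived discrete. By Theorem~\ref{t:local}, the graded endomorphism algebra of each indecomposable summand of $A$ is $k$, $k[x]$ or $k[\varepsilon]/\varepsilon^2$. We first deal with the last case.

\begin{lemma}\label{l:two}
Let $P_1,P_2$ be non-isomorphic indecomposable summands of $A$ with $\dim\End^*(P_i)=2$ for $i=1,2$. Then $\Hom^*(P_1,P_2)=0=\Hom^*(P_2,P_1)$.
\end{lemma}

\begin{proof}
We may assume that $A=P_1\oplus P_2$. By Corollary~\ref{c:noeth}, $H^*A$ is finite-dimensional. Put $B_i=\REnd(P_i)$, $U=\RHom(P_2,P_1)$ and $V=\RHom(P_1,P_2)$. By Theorem~\ref{t:local} and \eqref{e:koszul}, $\thick(P_i)\simeq\cd_{fd}(k[y_i])$ with $\deg y_i>0$.

\emph{Case 1: one of $U,V$ is perfect over one of $B_1,B_2$.} Exchanging the indices or passing to $A^{op}$, we may assume that $V$ is perfect over $B_2$. Put $\cx=\thick(P_2)$. There is then a triangle
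\[
E\to P_1\to Z\to\Sigma E
\]
with $Z\in\cx$ and $\Hom^*(E,\cx)=0$. The algebra $\End^*(E)$ is the graded endomorphism algebra of $P_1$ in $\per(A)/\cx$. By silting reduction, $E$ is indecomposable and Theorem~\ref{t:local} applies to $\REnd(E)$. Writing $h=\dim\Hom^*$, we get $h(E,E)\in\{1,2\}$.

By Proposition~\ref{p:glue}, $M(E)\in\cx$. The function $h$ is additive modulo $2$ on triangles. It is even on $\cx\times\cx$, since each object of $\cx$ is an iterated extension of shifts of $P_2$. Hence
\[
h(E,E)=h(E,P_1)\equiv h(P_1,P_1)+h(Z,Z)+h(Z,M(E))\equiv0\pmod 2.
\]
So $h(E,E)=2$, and Corollary~\ref{c:orth} with $\cy=\thick(E)$ gives $\Hom^*(\cx,E)=0$. The triangle therefore splits and $P_1\cong E$, which proves the lemma in this case.

\emph{Case 2: neither $U$ nor $V$ is perfect over $B_1$ or $B_2$.} We derive a contradiction. In $\cd(A)$ consider the triangle
\begin{equation}\label{e:loc}
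U\lten_{B_2}P_2\to P_1\to\bar P_1\to\Sigma U\lten_{B_2}P_2,
\end{equation}
and put $\bar A=\REnd(\bar P_1)$. As a complex, $\bar A$ is quasi-isomorphic to the cone of $U\lten_{B_2}V\to B_1$. So $\bar A$ is locally finite and non-positive, and $H^0\bar A$ is local. The functor $\RHom(\bar P_1,?)$ identifies $\{X\in\cd(A)\mid\Hom^*(P_2,X)=0\}$ with $\cd(\bar A)$ and preserves cohomology. Hence $\bar A$ is derived discrete.

A non-perfect object of $\cd_{fd}(k[\varepsilon]/\varepsilon^2)$ has a shift of $k$ as a direct summand \cite[Section 8.4.1]{KY}. So $U\lten_{B_2}V$ has a shift of $k\lten_{B_2}k$ as a summand, and $H^*\bar A$ is infinite-dimensional. By Theorem~\ref{t:local}, $\bar A$ is quasi-isomorphic to $k[x]$ with $\deg x<0$.

Let $S_i$ be the simple top of $H^0P_i$. We have shown that $\thick(S_1)\simeq\cd_{fd}(k[x])$. Since $\Hom^*(P_2,S_1)=0$, Corollary~\ref{c:orth} in $\ct=\cd_{fd}(A)$ gives
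\begin{equation}\label{e:van}
\Hom^*(S_1,P_2)=0.
\end{equation}
The algebra $\End^*(S_1)$ is two-dimensional, and by symmetry so is $\End^*(S_2)$. The space $\Hom^*(S_1,S_2)$ is finite-dimensional, because four non-zero morphisms $S_1\to\Sigma^{n_j}S_2$ with mutually distant $n_j\geq2$ would be irredundant. So the minimal resolution of $S_1$ is finite, that is, $S_1$ is compact. Now \eqref{e:loc} and \eqref{e:van} give
\[
\Hom^*(S_1,A)\cong\Hom^*(S_1,\bar P_1)\cong\Hom^*_{k[x]}(k,k[x]),
\]
which is concentrated in the positive degree $1-\deg x$. By symmetry, $\Hom^*(S_2,A)$ is also concentrated in a positive degree. But if $d\geq0$ is maximal with $H^{-d}A\neq0$, a simple submodule of $H^{-d}A$ gives a non-zero morphism $S_i\to\Sigma^{-d}A$. This is a contradiction.
\end{proof}

\begin{proposition}\label{p:sod}
We have $\per(A)=\langle\cc,E_1,\ldots,E_m\rangle$, where the $E_i$ are exceptional and $\cc$ is a finite product of categories $\per(k[x])$ with $\deg x<0$ and $\cd_{fd}(k[x])$ with $\deg x>0$.
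\end{proposition}

\begin{proof}
We use induction on the rank. If $\dim\End^*(P)=2$ for all indecomposable summands $P$ of $A$, then Lemma~\ref{l:two} gives the claim with $m=0$.

Otherwise choose $P$ with $\End^*(P)=k$ or $k[x]$. By Corollary~\ref{c:noeth}, for $X\in\per(A)$ the modules $\Hom^*(P,X)$ and $\Hom^*(X,P)$ are finitely generated over $\End^*(P)$. So $\RHom(P,X)$ and $\RHom(X,P)$ are perfect, and
\[
\per(A)=\langle P^\perp,\thick(P)\rangle=\langle\thick(P),{}^\perp P\rangle,
\]
where the orthogonals are taken with respect to $\Hom^*$. Both orthogonals are equivalent to $\per(A)/\thick(P)$. By silting reduction and Lemma~\ref{l:equiv}, the induction hypothesis applies to them. If $P$ is exceptional, we append it to a decomposition of $P^\perp$.

If $\End^*(P)=k[x]$, write ${}^\perp P=\langle\cc',E_1,\ldots,E_m\rangle$. It suffices to show that $\Hom^*(P,\cc')=0$, as we can then take $\cc=\thick(P)\times\cc'$. Each factor of $\cc'$ is $\cd_{fd}(k[y])$ or $\per(k[y])$. Corollary~\ref{c:orth} and Lemma~\ref{l:regular}(b) give $\Hom^*(P,\cd_{fd}(k[y]))=0$. For a factor $\per(k[y])$ it follows that $y$ acts bijectively on $\Hom^*(P,k[y])$. This space is bounded above, hence zero.
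\end{proof}

\subsection{Extensions of Dynkin quivers}

We say that a category $\ce$ is \emph{of Dynkin type} if $\ce\simeq\per(k\Delta)$ for a disjoint union $\Delta$ of Dynkin quivers. For connected $\Delta$, each indecomposable object lies in the $\tau$-orbit of a projective module \cite{Ha}. So it becomes projective for a suitable choice of the equivalence.

\begin{lemma}\label{l:dynkin}
Let $\langle\ce,E\rangle$ be cone finite, with $\ce$ of Dynkin type and $E$ exceptional. If $\dim\Hom^*(X,E)\leq1$ for all indecomposable $X\in\ce$, then $\langle\ce,E\rangle$ is of Dynkin type.
\end{lemma}

\begin{proof}
The functor $\Hom(?,E)$ on $\ce\simeq\per(k\Delta)$ is represented by $M=\RHom(k\Delta,E)\in\per(k\Delta)$. Suppose that $M$ has a summand $M_1\oplus M_2$, with $M_1,M_2$ indecomposable and supported on the same component of $\Delta$. The Euler form $\chi$ is non-degenerate, so we can choose vertices $a,b$ at minimal distance whose simple modules satisfy $\chi(S_a,M_1)\neq0\neq\chi(S_b,M_2)$. Let $X$ be the indecomposable module of dimension one at each vertex of the walk from $a$ to $b$ and zero elsewhere. By minimality, $\chi(X,M_1)=\chi(S_a,M_1)$ and $\chi(X,M_2)=\chi(S_b,M_2)$. So $\dim\Hom^*(X,E)\geq2$, contrary to the assumption.

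Thus $M$ has at most one indecomposable summand on each component, and we may assume that $M$ is a projective module. Then $k\Delta\oplus E$ is a tilting object. Its endomorphism algebra is the path algebra of a quiver obtained by joining a new vertex to at most one vertex of each component of $\Delta$. By Lemma~\ref{l:equiv} and Gabriel's theorem, this quiver is a disjoint union of Dynkin quivers.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

The equivalence of (i) and (ii) is Lemma~\ref{l:equiv}. Derived equivalences restrict to perfect derived categories, so (iii) implies (ii) by Gabriel's theorem and Lemma~\ref{l:list}.

Assume (i). By Proposition~\ref{p:sod} there is a decomposition
\[
\per(A)=\langle\cc,E_1,\ldots,E_m\rangle
\]
with $\cc$ cyclic and the $E_i$ exceptional. Choose one with $m$ minimal. By Corollary~\ref{c:pair} the spaces $\Hom^*(E_i,E_j)$ are finite-dimensional, so we can mutate the exceptional sequence \cite{Bo}. That is, any member can be moved past a neighbour, changing only the neighbour and preserving the subcategory generated.

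Moving $E_i$ to the first place, we see from Proposition~\ref{p:extend} and the minimality of $m$ that $\Hom^*(\cc,E_i)=0$ for each $i$. As $A$ is connected, either $m=0$ or $\cc=0$. If $m=0$, then $\cc$ has one factor and (iii) follows, using \eqref{e:koszul}.

Let $\cc=0$. We show by induction on $i$ that $\ce_i=\langle E_1,\ldots,E_i\rangle$ is of Dynkin type. Suppose that $\ce_{i-1}$ is and $\ce_i$ is not. By Lemma~\ref{l:dynkin} there is an indecomposable $X\in\ce_{i-1}$ with $\dim\Hom^*(X,E_i)\geq2$. Since $X$ can be made projective, it belongs to an exceptional sequence of length $i-1$ generating $\ce_{i-1}$. By mutation we obtain
\[
\per(A)=\langle X,E_i,E'_1,\ldots,E'_{m-2}\rangle.
\]
By Corollary~\ref{c:pair}, $\langle X,E_i\rangle$ is cyclic, contradicting the minimality of $m$. So $\per(A)=\ce_m$ is of Dynkin type, and (iii) holds. \qed

\section{Formality and graded gentle algebras}\label{s:gentle}

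Both remaining proofs use the following observation. Let $R=kQ/I$ be $\Z$-graded, with $Q$ connected. Let $\tilde R$ be the associated $\Z$-covering category, with quiver $\tilde Q$. Suppose that the full subcategory of $\tilde R$ on the vertices of each finite connected subquiver is gentle and has a tree as its quiver. Then $\tilde Q$ is a forest, so the fundamental group of $Q$ embeds in $\Z$ and $Q$ has at most one cycle. Moreover $R$ is gentle, since each instance of the defining conditions involves only finitely many vertices of $\tilde Q$.

\subsection{Formality}

The next lemma is the simplest case of the surface description of silting objects \cite{OPS,APS}.

\begin{lemma}\label{l:typeA}
Let $\Delta$ be of type $A_m$, and let $T\in\per(k\Delta)$ be basic without self-extensions of positive degree. Then $\End^*(T)$ is gentle and its quiver is a forest.
\end{lemma}

\begin{proof}
We recall the polygon model \cite{OPS}. Indecomposable objects up to shift correspond to the chords, sides included, of an $(m+1)$-gon. If the chords of $X$ and $Y$ cross, then $\Hom(X,\Sigma^nY)\neq0\neq\Hom(Y,\Sigma^{1-n}X)$ for some $n$. For distinct non-crossing chords, $\Hom^*(X,Y)$ is one-dimensional if $Y$ comes after $X$ around a common endpoint, and is zero otherwise. Two such morphisms have non-zero composite exactly when they belong to the same endpoint.

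So the summands of $T$ give distinct non-crossing chords. These form no cycle, since otherwise one summand would lie in the thick subcategory generated by the others, contradicting \cite[Theorem 2.18]{AI}. The arrows of $\End^*(T)$ join consecutive chords at an endpoint, and the relations are the products of two arrows at different endpoints. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formal}]
By the proof of Theorem~\ref{t:main}, $A$ is quasi-isomorphic to $\REnd_\Gamma(T_1\oplus\cdots\oplus T_n)$. Here $\Gamma=\Gamma(p,q,r)$ with $r\neq0$, and the $T_i$ are pairwise non-isomorphic indecomposable finitely generated graded modules. Replace them by their projective resolutions in $\ch^b(\grproj\Gamma)$, and put $F=\Sigma\circ\langle-1\rangle$, where $\langle1\rangle$ is the degree shift.

By \cite[Theorem 5.1 and Remark 5.2]{KY}, the dg endomorphism algebra is the orbit algebra of the dg category with objects $F^lT_i$, $l\in\Z$. So it has a second grading, by $l$, which the differential preserves. The corresponding covering $\tilde R$ of $R=H^*A$ has objects $F^lT_i$ and morphism spaces $\Hom^*$ taken in $\ch^b(\grproj\Gamma)$. These spaces vanish in positive degrees.

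Any finite set of the $F^lT_i$ is defined over a finite disjoint union of finite quivers of type $A$. By Lemma~\ref{l:typeA} and the observation above, $\tilde Q$ is a forest and $R$ is gentle with at most one cycle.

Choose a minimal $A_\infty$-model of $A$ which respects the idempotents and the second grading. For composable paths $a_1,\ldots,a_s$ of $\tilde Q$, the element $m_s(a_1,\ldots,a_s)$ is a multiple of $a_1\cdots a_s$, since there is no other path with these endpoints. As $m_s$ has cohomological degree $2-s$, it vanishes for $s\geq3$. So $A$ is formal.

If $Q$ were a tree, then $R$ would be graded Morita equivalent to an ungraded gentle tree algebra, and so derived equivalent to a quiver of type $A$ \cite{AH}. Hence $Q$ has exactly one cycle. Finally, a locally finite non-positively graded gentle one-cycle algebra is derived discrete exactly when it does not satisfy the graded clock condition \cite[Theorem 1.3]{FX}.
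\end{proof}

\begin{example}\label{ex}
\upshape
Theorem~\ref{t:formal} fails in Dynkin type. Let $B$ be the path algebra of $1\to2\to3\to4\to5$ modulo the path from $1$ to $4$. It is derived equivalent to a quiver of type $D_5$. Let $A$ be the dg endomorphism algebra of the sum of the simple $B$-modules, shifted so that the groups $\Ext^1$ lie in degree $0$. Then $A$ is derived discrete. Up to passing to the opposite algebra, $H^*A$ has the same quiver with an extra arrow $1\to4$ of degree $-1$, and its radical has square zero. It is neither gentle nor graded Morita equivalent to an ungraded algebra. So $H^*A$ is not derived discrete, by \cite[Theorem 1.2]{FX}.
\end{example}

\subsection{Arbitrary gradings}

The following argument adapts the strategy which \cite{FX} uses for non-positive gradings.

\begin{proof}[Proof of Theorem~\ref{t:graded}]
The listed algebras have cone finite perfect derived categories, by Gabriel's theorem and Lemma~\ref{l:list}. Conversely, let $\per(A)$ be cone finite. Up to graded Morita equivalence, $A=kQ/I$ for a graded quiver $Q$. Let $\tilde Q$ be its $\Z$-covering. If the components of $\tilde Q$ are finite, then $A$ is graded Morita equivalent to an ungraded algebra and Theorem~\ref{t:main} applies. The infinite-dimensional algebras $\Gamma(0,q,r)$ cannot occur. So assume that the components are infinite, hence stable under a non-zero degree shift.

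The functor $\ch^b(\grproj A)\to\per(A)$ preserves indecomposability, and it identifies two indecomposable objects only if they differ by a power of $F=\Sigma\circ\langle-1\rangle$ \cite[Section 3.1 and Theorem 5.1]{KY}. The cones of morphisms between two fixed complexes all have the same terms, so their summands meet each $F$-orbit in a finite set. Hence $\ch^b(\grproj A)$ is cone finite.

For the vertex set $Z$ of a finite connected subquiver of $\tilde Q$, let $A_Z$ be the endomorphism algebra of the sum of the corresponding graded projective modules. It is an ordinary algebra, and it is derived discrete by Lemma~\ref{l:equiv}. By Theorem~\ref{t:formal} and Lemma~\ref{l:typeA}, it is gentle with at most one cycle or derived equivalent to a quiver of type $D$ or $E$.

Suppose that the latter holds. Choose such a set $Z'$ containing $Z$ and a distant translate of $Z$. Gentleness is preserved by idempotent subalgebras and by derived equivalences \cite{SZ}, so $A_{Z'}$ is not gentle. Thus $\per(A_{Z'})\simeq\per(k\Delta)$ for a Dynkin quiver $\Delta$, and this category contains $\per(A_Z)\times\per(A_Z)$. But the Dynkin diagram of a thick subcategory of $\per(k\Delta)$ is that of a parabolic root subsystem \cite{IT}. It is therefore a subgraph of $\Delta$ and cannot have two branch vertices.

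So all $A_Z$ are gentle with at most one cycle. A cycle in $\tilde Q$ and a distant translate would lie in the quiver of a single $A_Z$, so $\tilde Q$ is a forest. By the observation above, $A$ is gentle and $Q$ has at most one cycle. It has one, since the components of $\tilde Q$ are infinite. By \cite[Theorem 1.1]{KY}, $A$ is derived equivalent to some $\Gamma(p,q,r)$ with $p\geq1$ or to some $\Gamma'(q,r)$. Finally, $\Gamma(p,q,0)$ is excluded by Lemma~\ref{l:equiv} and Gabriel's theorem.
\end{proof}

\end{document}
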